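\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spreading of the Fibonacci Quantum Walk]{Spreading of the Fibonacci Quantum Walk:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{quantum walks, Fibonacci sequence, transport exponents, trace map}

\begin{abstract}
We give a short, self-contained proof of the lower bound of Damanik, Munger, and Yessen for the transport exponents of the quantum walk with Fibonacci coins. The proof evaluates the trace polynomials at the walk operator, writes Gordon's two-block argument as one operator inequality, and averages that inequality in time. It needs no growth estimates for solutions, no subordinacy theory, and no continuity properties of spectral measures. The resulting estimate is uniform in the initial state, and its exponent is at least one hundred times the original one.
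\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

A coined quantum walk on $\Z$ is a unitary operator on $\Hi = \ell^2(\Z) \otimes \C^2$ that acts on the spin at each site by a $2 \times 2$ matrix, the coin, and then moves the two spin components in opposite directions. We are concerned with coins of the form
$$
\begin{pmatrix} \cos \theta & -\sin \theta \\ \sin \theta & \cos \theta \end{pmatrix}, \qquad \theta \in \{ \theta_a , \theta_b \} \subset \left( -\tfrac{\pi}{2} , \tfrac{\pi}{2} \right),
$$
arranged along the line in a Fibonacci pattern. The question is how far a state travels in $N$ steps.

The main result on this model in the paper of Damanik, Munger, and Yessen, \cite[Theorem~2.1]{DMY}, is an explicit positive lower bound for all time-averaged transport exponents. (That paper also has a second, independent part on Ising models, which we do not discuss.) Its proof follows the route laid out for Schr\"odinger operators by Damanik, Killip, and Lenz \cite{DKL}. The walk is viewed as a CMV matrix \cite{CGMV}, and bounds on traces are used to obtain power-law upper and lower bounds for solutions of the eigenvalue equation. Subordinacy theory, as developed by Munger and Ong \cite{MO}, turns these into continuity of spectral measures. Finally, the Guarneri-Combes-Last theory of Damanik, Fillman, and Vance \cite{DFV} turns continuity into transport.

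A second method is due to Damanik, Fillman, and Ong \cite{DFO}, who combine power-law bounds on transfer matrices with resolvent estimates and also prove upper bounds on transport. Their general lower bound for the $p$-th moment loses a fixed power of time, so it is most effective for large $p$. For the Fibonacci Hamiltonian, Killip, Kiselev, and Last \cite[Theorem~1.6]{KKL} showed that the state $\delta_1$ leaves a ball whose radius grows like a power of time, with an exponent inversely proportional to the logarithm of the coupling constant when the latter is large. Their result, which rests on a refinement of subordinacy theory, is close in form to Theorem~\ref{t.main} below.

\bigskip

Here we pass directly from bounded traces to transport. Let $X_j$ be the $j$-th half-trace, evaluated at the walk operator. Since every site of a Fibonacci sequence is the start of a square at every scale, the Cayley-Hamilton theorem gives
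$$
\norm{f}^2 \le 9 \norm{Qf}^2 + 8 \sum_{j=k}^{k+3} \norm{Q X_j f}^2 \qquad \text{for all } f \in \Hi,
$$
where $Q$ projects onto the complement of an interval whose length is the $k$-th Fibonacci number. Averaging in time replaces $Q$ by an operator that almost commutes with the walk. By the trace recursion it almost commutes with the $X_j$ as well. The $X_j$ are uniformly bounded, so they can be pulled out, and what remains is a lower bound for the averaged probability of being outside the interval.

Most ingredients are known, and we include their proofs. The use of squares goes back to Gordon \cite{G} and, for the Fibonacci model, to S\"ut\H{o} \cite{Su}, whose escape argument also gives the trace bound in Proposition~\ref{p.bound}. Squares at arbitrary positions are found by partitioning into blocks, as in \cite{DL, DKL}. Lemma~\ref{l.magic} is a local form of the easy half of the magic formula of Damanik, Killip, and Simon \cite{DKS}. Our commutator estimate is an operator counterpart of differentiating the trace map in the energy (compare \cite{KKL}), and deducing a time-averaged lower bound from a stationary inequality is a familiar idea in control theory \cite{BZ, M}. What we add is the displayed inequality and its combination with the commutator estimate. Beyond linear algebra, the proof uses only the spectral theorem.

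\section{Spreading with Fibonacci Coins}\label{s.walk}

\subsection{The Walk and Its Transfer Matrices}

Let $e_{2n} = |n\rangle \otimes |\!\uparrow\rangle$ and $e_{2n+1} = |n\rangle \otimes |\!\downarrow\rangle$, and write $f_m = \langle e_m , f \rangle$ for $f \in \Hi$. Fix $\theta_a, \theta_b \in (-\frac{\pi}{2}, \frac{\pi}{2})$. Any sequence $\omega \in \{a,b\}^\Z$ defines a unitary operator $U_\omega$ by
\begin{equation}\label{e.walk}
\begin{aligned}
(U_\omega f)_{2n+2} & = \cos \theta_{\omega_n} \, f_{2n} - \sin \theta_{\omega_n} \, f_{2n+1}, \\
(U_\omega f)_{2n-1} & = \sin \theta_{\omega_n} \, f_{2n} + \cos \theta_{\omega_n} \, f_{2n+1}.
\end{aligned}
\end{equation}
We group the coordinates in pairs, $f(n) = (f_{2n}, f_{2n-1})^\top$, so that $\Hi = \ell^2(\Z,\C^2)$. Solving \eqref{e.walk} for $f_{2n+1}$ and $f_{2n+2}$ shows that a sequence with $U_\omega f = zf$, where $z \in \partial \D$, satisfies
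\begin{equation}\label{e.transfer}
f(n+1) = T(z,\omega_n) f(n), \qquad T(z,c) = \sec \theta_c \begin{pmatrix} z^{-1} & -\sin \theta_c \\ -\sin \theta_c & z \end{pmatrix}.
\end{equation}
These matrices have determinant one. For a word $w = w_1 \ldots w_q$, we set $T(z,w) = T(z,w_q) \cdots T(z,w_1)$.

Let $S$ be the substitution $a \mapsto ab$, $b \mapsto a$. Put $s_{-1} = b$ and $s_k = S^k(a)$ for $k \ge 0$, so that $s_{k+1} = s_k s_{k-1}$. The length $F_k$ of $s_k$ is at least $\phi^k$, where $\phi = (1+\sqrt5)/2$. The words $s_k$, $k \ge 0$, are prefixes of the Fibonacci word $u = S(u) = u_0 u_1 \ldots$. The Fibonacci subshift $\Omega$ consists of those $\omega \in \{a,b\}^\Z$ all of whose finite subwords occur in $u$. We write
$$
T_k(z) = T(z,s_k), \qquad x_k(z) = \tfrac12 \Tr T_k(z), \qquad k \ge -1.
$$

\subsection{The Main Result}

Our estimates depend on the angles only through
$$
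\lambda = \sec \theta_a \sec \theta_b \ge 1, \qquad D = 6 \lambda + 1, \qquad \gamma = \frac{\log \phi}{\log D}.
$$

\begin{theorem}\label{t.main}
For every $\omega \in \Omega$, every $\psi \in \Hi$, and every integer $N \ge D^{10}$,
$$
\frac1N \sum_{t=0}^{N-1} \ \sum_{|m| \ge N^\gamma/200} |\langle e_m , U_\omega^t \psi \rangle|^2 \ge \frac{\norm{\psi}^2}{600 \lambda^2}.
$$
The same holds with $U_\omega^{-1}$ in place of $U_\omega$.
\end{theorem}

For a finitely supported $\psi \neq 0$ and $p > 0$, the averaged moments are
$$
\tilde M_{\omega,\psi}(N,p) = \frac1N \sum_{t=0}^{N-1} \sum_{m \in \Z} (1 + |m|^p) \, |\langle e_m , U_\omega^t \psi \rangle|^2 .
$$
The transport exponents $\tilde \beta^+_{\omega,\psi}(p)$ and $\tilde \beta^-_{\omega,\psi}(p)$ are the $\limsup$ and the $\liminf$ of $\log \tilde M_{\omega,\psi}(N,p) / (p \log N)$ as $N \to \infty$. For $z \in \sigma(U_\omega)$, the exponent that appears in \cite{DMY} is
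$$
\beta(z) = \frac{2 \gamma_1(z)}{\gamma_1(z) + 2 \gamma_2(z) + 1}, \quad \gamma_1(z) = \frac{\log \big( 1 + \frac{1}{4 C(z)^2} \big)}{16 \log \phi}, \quad \gamma_2(z) = 4 \log_2 K(z).
$$
Here, with $I(z)$ the invariant \eqref{e.invariant} below and $\tau(z) = \max \{ 1, \sup_k |x_k(z)| \}$,
\begin{align*}
C(z) & = \max \big\{ 2 + \sqrt{8 + I(z)}, \, \cos \theta_a, \, \cos \theta_b \big\}, \\
K(z) & = \max \big\{ 8 \tau(z), \, 4 \norm{T_0(z)}, \, 4 \norm{T_1(z)}, \, 4 \norm{T_2(z)} \big\} \, (4 + 4 \tau(z)).
\end{align*}
The transfer matrix used in \cite{DMY} for a letter $c$ is $z T(z^{-1},c)$. Since $T(z^{-1},c)$ arises from $T(z,c)$ by exchanging the two coordinates, the norms of products and the absolute values of their traces are the same in both conventions.

\begin{coro}[{\cite[Theorem~2.1]{DMY}, with a larger exponent}]\label{c.dmy}
Let $\omega \in \Omega$ and $p > 0$, and let $\psi \neq 0$ be finitely supported. Then
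$$
\tilde \beta^\pm_{\omega,\psi}(p) \ge \gamma \ge 100 \, \beta(z) \qquad \text{for every } z \in \sigma(U_\omega).
$$
In particular, $\tilde \beta^\pm_{\omega,\psi}(p) \ge \beta(z)$ for every $z$ in the support of the spectral measure of $U_\omega$ and $\psi$.
\end{coro}

\begin{remark}
{\rm The conventions of \cite{DMY} differ from ours in two harmless ways. The matrix iterated there is the transpose of $U_\omega$. It equals $U_\omega^{-1}$, which Theorem~\ref{t.main} also covers. Moreover, in the arXiv version the term $\tan \theta_a \tan \theta_b$ in $x_1$ has the sign opposite to that in \eqref{e.initial}, which changes $I(z)$. The only property of $C(z)$ we use is $C(z) \ge 2$. So the corollary holds with either sign, and also with secants in place of the cosines in $C(z)$.}
\end{remark}

\subsection{Squares and the Trace Map}

The functions $x_k$ are Laurent polynomials. From \eqref{e.transfer} we find
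\begin{equation}\label{e.initial}
\begin{gathered}
x_{-1}(z) = \frac{z + z^{-1}}{2} \sec \theta_b, \qquad x_0(z) = \frac{z + z^{-1}}{2} \sec \theta_a, \\
x_1(z) = \lambda \Big( \frac{z^2 + z^{-2}}{2} + \sin \theta_a \sin \theta_b \Big).
\end{gathered}
\end{equation}
The relations $T_{k+1} = T_{k-1} T_k$ and $T_{k-1} + T_{k-1}^{-1} = 2 x_{k-1}$ give the trace map
\begin{equation}\label{e.tracemap}
x_{k+1} = 2 x_k x_{k-1} - x_{k-2}, \qquad k \ge 1.
\end{equation}
In particular, every $x_k$ is real on $\partial \D$. The Fricke-Vogt invariant
\begin{equation}\label{e.invariant}
I = (x_k - x_{k-1} x_{k+1})^2 - (1 - x_{k-1}^2)(1 - x_{k+1}^2)
\end{equation}
is symmetric in $x_{k-1}, x_k, x_{k+1}$, as one sees by expanding it, and by \eqref{e.tracemap} it does not depend on $k$. For $z \in \partial \D$ and $y = \mathrm{Im}\, z$, \eqref{e.initial} gives
\begin{align*}
I & = \lambda^2 \big[ (\sin \theta_a \sin \theta_b - y^2)^2 - (y^2 - \sin^2 \theta_a)(y^2 - \sin^2 \theta_b) \big] \\
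& = \lambda^2 y^2 (\sin \theta_a - \sin \theta_b)^2 .
\end{align*}
Therefore
\begin{equation}\label{e.Ibound}
1 + I \le 1 + \lambda^2 (\sin \theta_a - \sin \theta_b)^2 = \lambda^2 (1 - \sin \theta_a \sin \theta_b)^2 \le 4 \lambda^2 .
\end{equation}

We say that a \emph{$j$-square starts at $n$} if $\omega_n \omega_{n+1} \ldots$ begins with $ww$, where $w$ is a cyclic permutation of $s_j$. The following identity holds for all vectors, not only for solutions of the eigenvalue equation.

\begin{lemma}\label{l.magic}
If $\omega \in \{a,b\}^\Z$ and a $j$-square starts at $n$, then for every $f \in \Hi$,
\begin{equation}\label{e.magic}
f(n) + f(n + 2F_j) = 2 \big( x_j(U_\omega) f \big)(n + F_j).
\end{equation}
\end{lemma}

\begin{proof}
Both $U_\omega$ and $U_\omega^{-1}$ are given by formulas of finite range, so \eqref{e.magic} involves only finitely many values of $f$ and $\omega$. Keeping these values and the square $ww$, we may replace $f$ and $\omega$ by sequences with a common large period. On the finite-dimensional space of sequences with that period, \eqref{e.walk} defines a unitary operator, whose eigenvectors span the space. By linearity we may thus assume $U_\omega f = zf$. The matrix $T = T(z,w)$ has determinant one and trace $2 x_j(z)$, and \eqref{e.transfer} gives $f(n + F_j) = T f(n)$ and $f(n + 2F_j) = T^2 f(n)$. Now \eqref{e.magic} is the Cayley-Hamilton identity $1 + T^2 = 2 x_j(z) T$.
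\end{proof}

\begin{lemma}\label{l.squares}
Let $\omega \in \Omega$, $n \in \Z$, and $k \ge 2$. Then a $j$-square starts at $n$ for some $j \in \{ k, \ldots, k+3 \}$.
\end{lemma}

\begin{proof}
The claim concerns a finite subword of $\omega$, so it suffices to prove it for a position $n$ in $u$. For each $\ell$, we have the partition $u = S^\ell(u_0) S^\ell(u_1) \ldots$. Since $S^{k+1}(b) = S^k(a)$, the position $n$ lies in a block $S^\ell(u_i) = s_\ell$ with $u_i = a$, for $\ell = k+1$ or for $\ell = k$.

Being a concatenation of the words $ab$ and $a$, the word $u$ does not contain $bb$. It does not contain $aaa$ either, since the first two of these letters would be the image of $bb$ under $S$. Hence $u_i u_{i+1} \ldots$ begins with $aa$, $abab$, or $abaaba$, that is, with $s_r s_r$ for some $r \in \{0,1,2\}$. This square is followed by $a$ or by $ba$. Both $S^\ell(a) = s_\ell$ and $S^\ell(ba) = s_{\ell-1} s_\ell$ begin with $s_\ell = s_{\ell-1} s_{\ell-2}$, because $s_{\ell-2}$ is a prefix of $s_\ell$. So, from the start of our block, $u$ reads $s_j s_j s_\ell$ with $j = \ell + r$.

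Let $v$ be the part of the block strictly to the left of $n$. It is a prefix of $s_\ell$, and hence of $s_j$. Write $s_j = v v'$. From position $n$ on, $u$ reads $(v'v)(v'v)$.
\end{proof}

\subsection{Operator Estimates}

From now on we fix $\omega \in \Omega$ and write $U = U_\omega$ and $X_j = x_j(U)$. The operators $X_j$ are self-adjoint, commute with $U$, and obey the recursion \eqref{e.tracemap}.

\begin{prop}\label{p.bound}
We have $\norm{X_k} \le 3 \lambda$ for every $k \ge -1$.
\end{prop}

\begin{proof}
Let $z \in \partial \D$, and suppose that $|x_k(z)| > 3 \lambda$ for some $k$, which we take to be minimal. We must show that $z \notin \sigma(U)$. By \eqref{e.initial}, $k \ge 2$. If both $|x_{k-1}|$ and $|x_{k+1}|$ were at most $1$, then \eqref{e.invariant} and \eqref{e.Ibound} would give $|x_k| \le 1 + 2 \lambda \le 3 \lambda$. So one of them exceeds $1$, and by the minimality of $k$,
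\begin{equation}\label{e.escape}
|x_m| > 1, \qquad |x_{m-1}| > 1, \qquad |x_m x_{m-1}| > |x_{m-2}|
\end{equation}
holds at $z$ for $m = k$ or $m = k+1$. It then holds on $\{ \zeta \in \partial \D : |\zeta - z| < \delta \}$ for some $\delta > 0$. By \eqref{e.tracemap}, condition \eqref{e.escape} implies $|x_{m+1}| > |x_m x_{m-1}|$, and hence implies itself with $m+1$ in place of $m$. Thus $|x_j| > 1$ on this arc for all $j \ge m$.

Let $U_j$ be the walk given by the periodic sequence $\ldots s_j s_j s_j \ldots$, in which a $j$-square starts at every site. By Lemma~\ref{l.magic}, $2 x_j(U_j)$ is a sum of two translations, so $|x_j| \le 1$ on $\sigma(U_j)$. It follows that $\norm{(U_j - z) f} \ge \delta \norm{f}$ for all $f \in \Hi$ and $j \ge m$.

If $f$ is finitely supported, then $(U - z) f$ involves only a finite subword of $\omega$, and this subword occurs in $s_j$ for all large $j$. Translating $f$ to such an occurrence, we obtain $\norm{(U - z) f} \ge \delta \norm{f}$. Since such $f$ are dense and $U$ is unitary, $z \notin \sigma(U)$.
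\end{proof}

\begin{prop}\label{p.gordon}
Let $k \ge 2$, and let $Q$ be the orthogonal projection in $\ell^2(\Z,\C^2)$ onto the sites $|n| \ge F_k/2$. Then for every $f \in \Hi$,
\begin{equation}\label{e.gordon}
\norm{f}^2 \le 9 \norm{Qf}^2 + 8 \sum_{j=k}^{k+3} \norm{Q X_j f}^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $|n| < F_k/2$. By Lemmas~\ref{l.magic} and~\ref{l.squares}, $f(n) = 2 (X_j f)(n + F_j) - f(n + 2F_j)$ for at least one $j \in \{ k, \ldots, k+3 \}$. Hence
$$
\norm{f(n)}^2 \le \sum_{j=k}^{k+3} \Big( 8 \norm{(X_j f)(n + F_j)}^2 + 2 \norm{f(n + 2F_j)}^2 \Big).
$$
All sites on the right-hand side exceed $F_k/2$. Sum over $|n| < F_k/2$ and add $\norm{Qf}^2$ to both sides.
\end{proof}

\subsection{Conclusion of the Proofs}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Choose $k \ge 2$ with $D^{k+8} \le N < D^{k+9}$, and take $Q$ as in Proposition~\ref{p.gordon}. Let $V = U$ or $V = U^{-1}$, and set
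$$
A = \frac1N \sum_{t=0}^{N-1} V^{-t} Q V^t \ge 0 .
$$
The sum telescopes in $V^{-1} A V - A = \frac1N (V^{-N} Q V^N - Q)$, and a difference of two orthogonal projections has norm at most one. So $\norm{[A,V]} \le 1/N$, and hence $\norm{[A,U^m]} \le |m|/N$ for all $m \in \Z$.

Put $d_j = N \norm{[A,X_j]}$. By \eqref{e.initial}, $d_{-1}, d_0 \le \lambda$ and $d_1 \le 2 \lambda$. The recursion \eqref{e.tracemap}, the Leibniz rule, and Proposition~\ref{p.bound} give
$$
d_{j+1} \le 6 \lambda (d_j + d_{j-1}) + d_{j-2}.
$$
Since $6 \lambda (D^2 + D) + 1 = D^3 - D + 1 \le D^3$, induction yields $d_j \le D^{j+2}$. In particular, $\norm{[A,X_j]} \le D^{-3}$ for $j \le k+3$.

Now let $\norm{f} = 1$. Apply \eqref{e.gordon} to $V^t f$ and average over $0 \le t < N$. As $X_j$ commutes with $V$, we obtain
\begin{align*}
1 & \le 9 \langle f , A f \rangle + 8 \sum_{j=k}^{k+3} \langle X_j f , A X_j f \rangle \\
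& \le 9 \norm{Af} + 32 \cdot 3 \lambda \big( 3 \lambda \norm{Af} + D^{-3} \big) \\
& \le 297 \lambda^2 \norm{Af} + \tfrac12 .
\end{align*}
In the second step we used $A X_j = X_j A + [A,X_j]$, and in the third $96 \lambda D^{-3} \le 16/49$. Thus $\norm{Af} \ge (600 \lambda^2)^{-1}$ for every unit vector $f$. Since $A \ge 0$, its spectrum lies in $[(600 \lambda^2)^{-1}, \infty)$, and so
$$
\frac1N \sum_{t=0}^{N-1} \norm{Q V^t \psi}^2 = \langle \psi , A \psi \rangle \ge \frac{\norm{\psi}^2}{600 \lambda^2} .
$$
Finally, the range of $Q$ is spanned by vectors $e_m$ with $|m| \ge F_k/2$, and $F_k/2 \ge \phi^k/2 > N^\gamma / (2 \phi^9) > N^\gamma/200$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.dmy}]
Theorem~\ref{t.main} gives
$$
\tilde M_{\omega,\psi}(N,p) \ge \Big( \frac{N^\gamma}{200} \Big)^p \frac{\norm{\psi}^2}{600 \lambda^2}, \qquad N \ge D^{10},
$$
so $\tilde \beta^\pm_{\omega,\psi}(p) \ge \gamma$. It remains to compare $\gamma$ with $\beta(z)$.

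Since $C(z) \ge 2$, we have $\gamma_1(z) \le (256 \log \phi)^{-1}$. Since $\tau(z) \ge 1$, both $\norm{T_0}$ and $\norm{T_1}$ are at most $K(z)/32$. A $2 \times 2$ matrix of determinant one has the same norm as its inverse, so \eqref{e.transfer} gives
$$
\sec \theta_a \le \norm{T_0}, \qquad \sec \theta_b \le \norm{T_{-1}} = \norm{T_1 T_0^{-1}} \le \norm{T_1} \norm{T_0}.
$$
Thus $D \le 7 \lambda \le 7 (K(z)/32)^3 \le K(z)^3$, and $\gamma_2(z) \ge \frac43 \log_2 D$. We conclude that
\[
\beta(z) \le \frac{\gamma_1(z)}{\gamma_2(z)} \le \frac{3 \log 2}{1024 (\log \phi)^2} \, \gamma < \frac{\gamma}{100}. \qedhere
\]
\end{proof}

\end{document}
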